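# Chains detect correspondence spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bor and Willse proved that a path geometry on a surface is projective if and only if its chains project to its paths. We extend this to every pair of nested parabolic subgroups $Q\subset P$ of a real simple Lie group $G$. Project the chains of a regular normal geometry of type $(G,Q)$ to the leaf space determined by $P$. The resulting curves depend on at least as many parameters as in the flat model, with equality exactly for correspondence spaces. It suffices to test 3-jets of an arbitrarily small open set of chains. In particular, the Bor–Willse theorem holds for path geometries in every dimension and has an analogue for Lagrangian contact structures. In these two cases we also find the least possible number of parameters for a non-projective structure.

## 1. Introduction

### Previous results

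A path geometry on a surface $N$ determines a four-parameter family of curves in $\mathbb PTN$, its chains. Bor and Willse [BW, Theorem 1] proved that the paths are the geodesics of a torsion-free connection if and only if all chains project to paths. Their proof uses explicit chain equations. They remark that the machinery of correspondence spaces should give another proof, which might generalize to other parabolic geometries.

Ma, Flood, Matveev and Žádník [MFMZ] reproved the theorem in the same dimension. In higher dimensions they characterized the Lagrangian contact structures that come from projective structures, in terms of defining functions. Their description of chains by the Fefferman metric assumes that both Legendrian distributions are integrable. In dimension at least five this excludes every structure induced by a non-flat projective structure.

Kryński and Makhmali [KM] characterized the three-dimensional path geometries formed by chains. For general parabolic geometries, Čap [C] characterized correspondence spaces by their curvature. I know of no earlier characterization by projected chains beyond path geometries on surfaces.

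### Setting

Let $G$ be a Lie group with real simple Lie algebra $\mathfrak g$. Let $Q\subset P$ be parabolic subgroups with $\mathfrak q\subsetneq\mathfrak p\subsetneq\mathfrak g$, and let $\mathfrak g=\mathfrak g_{-k}\oplus\dots\oplus\mathfrak g_k$ be a grading defining $\mathfrak q$.

Let $(\mathcal G\to M,\omega)$ be a smooth regular normal parabolic geometry of type $(G,Q)$, with curvature function $\kappa$. Write $\hat A=\omega^{-1}(A)$ for $A\in\mathfrak g$. We assume that the distribution $V=\mathcal G\times_Q(\mathfrak p/\mathfrak q)$ is integrable and, working locally, that it is the vertical bundle of a submersion $M\to N$.

We say that $M$ is *locally a correspondence space* if it is locally isomorphic to $\mathcal G'/Q$ for a geometry $(\mathcal G',\omega')$ of type $(G,P)$.

Fix any $X\in\mathfrak g_{-k}\setminus\{0\}$. The *chains* of type $X$ are the images in $M$ of the integral curves of $\hat X$. They are distinguished curves in the sense of [CSZ]. For parabolic contact structures they are the usual chains transverse to the contact distribution. In dimension three they agree with those of [BW]; see [MFMZ].

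For $u\in\mathcal G$, let $c_u(t)$ be the projection to $N$ of the integral curve starting at $u$. It is immersed, since $X\notin\mathfrak p$. Let $j^r(u)$ be its $r$-jet at $t=0$ as an unparametrized curve, and put
$$\nu_r(u)=\operatorname{rank}(d_uj^r)-1 .$$
This counts the parameters of the family of projected chains that are visible in $r$-jets. Subtracting $1$ discounts the position of the marked point on the curve. The function $\nu_r$ is lower semicontinuous in $u$ and nondecreasing in $r$.

Note that $\operatorname{ad}_X^3=0$. Put
$$U=\mathbb RX\oplus\mathfrak p,\qquad \mathfrak s=\{\xi\in\mathfrak g:\ \xi,\ \operatorname{ad}_X\xi,\ \operatorname{ad}_X^2\xi\in U\},\qquad d=\dim\mathfrak g-\dim\mathfrak s .$$
Then $\mathfrak s$ is the symmetry algebra of the curve $\exp(tX)P$ in $G/P$. So $d$ is the number of parameters in the flat model.

### New results

**Theorem A.** We have $\nu_r\ge d$ on $\mathcal G$ for all $r\geq2$. For a nonempty open set $\mathcal U\subset\mathcal G$ with image $O\subset M$, the following are equivalent.

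1. $\nu_3=d$ on $\mathcal U$.
2. $O$ is locally a correspondence space.
3. $\nu_r=d$ on $\mathcal G|_O$ for all $r\ge2$.

The main examples have $\mathfrak g=\mathfrak{sl}(n+2,\mathbb R)$ and $G/P=\mathbb{RP}^{n+1}$, so that $\dim N=n+1$ and $d=2n$.

* If $Q$ stabilizes a point and a line through it, then $M$ is locally an open subset of $\mathbb PTN$ carrying a *path geometry*. Equivalently, it is a system of $n$ second-order ODEs up to point transformations.
* If $Q$ stabilizes a point and a hyperplane through it, then $M$ carries a *Lagrangian contact structure*. This is a splitting of a contact distribution into two Legendrian subbundles. One of them is $V$, and the other need not be integrable.

In both cases $M$ is locally a correspondence space exactly when its structure is locally induced by a projective structure on $N$ ([C, §4], [CS, §4.4]). We then call it *projective*.

**Corollary B.** Suppose that $\mathfrak g=\mathfrak{sl}(n+2,\mathbb R)$ and $G/P=\mathbb{RP}^{n+1}$, or that $\mathfrak p$ defines a contact grading of $\mathfrak g$. Then $M$ is locally a correspondence space if and only if the projected chains are locally paths of *some* path geometry on $N$. In particular:

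* A path geometry of any dimension is projective if and only if its chains project to its paths.
* A Lagrangian contact structure of any dimension, with $V$ integrable, is projective if and only if its chains locally project to paths of some path geometry on $N$.

For "if" over $O$, it suffices that $j^1(u)=j^1(v)$ imply $j^3(u)=j^3(v)$ for $u,v$ in one open set $\mathcal U$ with image $O$.

The case $n=1$ of the first bullet is the theorem of Bor and Willse. The next theorem measures how badly the property fails for non-projective structures.

**Theorem C.** Let $\dim N=n+1$. Let $M'\subset M$ be the open set where $\kappa(\mathfrak p,\cdot)\ne0$; it is empty exactly when the structure is projective.

1. For a path geometry, $\nu_3\ge 2n+2$ on a dense open subset of $\mathcal G|_{M'}$.
2. For a Lagrangian contact structure with $n\ge2$, $\nu_4\ge 2n+3$ on a dense open subset of $\mathcal G|_{M'}$.

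Both bounds are sharp for every such $n$. There are examples with $M'=M$ and $\nu_r\le 2n+2$, respectively $\nu_r\le2n+3$, for all $r$.

The proofs express $\nu_r$ through a Jacobi equation and then rescale by the grading element. This gives a linear problem on the flat model, which we solve using Kostant's theorem.

## 2. Algebraic preliminaries

Let $B$ be the Killing form and let $\mathfrak p_+\subset\mathfrak q_+$ be the nilradicals, so that $\mathfrak p_+=\mathfrak p^\perp$. Write $\mathfrak g=\mathfrak p_-\oplus\mathfrak p$ with $\mathfrak p_-$ invariant under $\mathfrak g_0$. Then $\mathfrak g_{-k}\subset\mathfrak p_-\subset\mathfrak g_-$. Let $\operatorname{pr}:\mathfrak g\to\mathfrak p$ be the projection along $\mathfrak p_-$. We write $b\cdot A$ for $\operatorname{Ad}_bA$.

The curvature function $\kappa(A,A')=d\omega(\hat A,\hat A')+[A,A']$ takes values in
$$C=\Lambda^2(\mathfrak g/\mathfrak q)^*\otimes\mathfrak g=\Lambda^2\mathfrak q_+\otimes\mathfrak g .$$
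This space is graded by the grading element $Z\in\mathfrak g_0$. Regularity says that the components $\kappa_i$ vanish for $i\le0$. Normality says that $\partial^*\kappa=0$. Put
$$C_{\rm hor}=\Lambda^2\mathfrak p_+\otimes\mathfrak g,\qquad W=C/C_{\rm hor},\qquad \bar\kappa=\kappa \bmod C_{\rm hor}.$$
The $Q$-module $W$ inherits the grading. For $\psi\in W$, $A\in\mathfrak g$ and $\xi\in\mathfrak p$, the value $\psi(A,\xi)$ is well defined.

Choose a Cartan subalgebra of $\mathfrak g_{\mathbb C}$ inside $(\mathfrak g_0)_{\mathbb C}$ and positive roots making $\mathfrak q$ and $\mathfrak p$ standard. Let $e_\delta$ denote root vectors. Let $\Sigma_P\subsetneq\Sigma_Q$ be the sets of simple roots occurring in $\mathfrak p_+$ and $\mathfrak q_+$.

The algebra $\mathfrak g_{\mathbb C}$ is either simple or a sum of two conjugate simple ideals. Hence each simple ideal has depth $k$, contains a root of $\Sigma_P$, and has rank at least two.

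We use three known facts.

**(F1)** ([C, §2], [CS, Theorem 1.5.14].) The distribution $V$ is integrable if and only if $\kappa(\mathfrak p,\mathfrak p)\subset\mathfrak p$. The geometry is locally a correspondence space if and only if $\bar\kappa=0$. The geometry of type $(G,P)$ is then normal.

**(F2)** (Bianchi identity [CS, Proposition 1.5.9].) For $A_1,A_2,A_3\in\mathfrak g_-$,
$$(\partial\kappa)(A_1,A_2,A_3)=-\sum_{\rm cyclic}\Big(\kappa(\kappa(A_1,A_2),A_3)+(\hat A_1\kappa)(A_2,A_3)\Big).$$

**(F3)** (Kostant [K]; see [CS, §3.3].) For each simple ideal $\mathfrak a\subset\mathfrak g_{\mathbb C}$, the operator $\square=\partial\partial^*+\partial^*\partial$ acts by a scalar on every $\mathfrak g_0$-isotypic component of $\Lambda^2(\mathfrak q_+)_{\mathbb C}\otimes\mathfrak a$. Its kernel on $C_{\mathbb C}$ equals $\ker\partial\cap\ker\partial^*$ and is multiplicity free. The lowest weight vectors of the kernel are
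$$e_\alpha\wedge e_\gamma\otimes e_{-\mu},\qquad \gamma=s_\alpha\beta,\quad \mu=s_\alpha s_\beta\lambda. \tag{1}$$
Here $\lambda$ is the highest root of a simple ideal, and $\alpha\ne\beta$ are simple roots such that $\alpha$ and $\gamma$ are roots of $\mathfrak q_+$.

Let $\mathcal H\subset W$ consist of the classes $\psi$ of elements of $\ker\square$ that satisfy $\psi(\mathfrak p,\mathfrak p)\subset\mathfrak p$. It is a $\mathfrak g_0$-submodule.

**Lemma 1.** Every lowest weight vector of $\mathcal H_{\mathbb C}$ is a multiple of the class of a vector (1) with $\alpha\in\Sigma_Q\setminus\Sigma_P$ and $\beta\in\Sigma_P$.

*Proof.* By (F3) it is a multiple of the class of some vector (1). This class is nonzero, so $\alpha$ and $\gamma$ are not both roots of $\mathfrak p_+$.

If $\alpha\in\Sigma_P$, this forces $\gamma=\beta\notin\Sigma_P$. Then $s_\alpha$ and $s_\beta$ commute, and we interchange $\alpha$ and $\beta$. So we may assume $\alpha\notin\Sigma_P$.

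Suppose that also $\beta\notin\Sigma_P$. Then $e_{-\alpha},e_{-\gamma}\in\mathfrak p$. But $\mu$ has the same $\Sigma_P$-coefficients as $\lambda$, so $e_{-\mu}\notin\mathfrak p$. This contradicts the definition of $\mathcal H$. ∎

The next lemma is a variant of Čap's reduction to harmonic curvature [C, §3].

**Lemma 2.** Let $\mathcal U\subset\mathcal G$ be open, and let $\ell\geq 1$ be the least degree with $\bar\kappa_\ell\not\equiv0$ on $\mathcal U$. Then $\bar\kappa_\ell$ takes values in $\mathcal H$ on $\mathcal U$.

*Proof.* For $i<\ell$, the function $\kappa_i$ and all its derivatives take values in $C_{\rm hor}\cap\ker\partial^*$. Consider the degree $\ell$ part of (F2).

By regularity, the quadratic terms involve only $\kappa_i$ with $i<\ell$. They therefore vanish when any argument lies in $\mathfrak p$, so they belong to $\Lambda^3\mathfrak p_+\otimes\mathfrak g$. Since $\mathfrak p_+$ is a subalgebra, $\partial^*$ maps this space into $C_{\rm hor}$.

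The derivative terms are sums of elements $A\wedge\psi$ with $A\in\mathfrak q_+$ and $\psi\in C_{\rm hor}\cap\ker\partial^*$. For these,
$$\partial^*(A\wedge\psi)=-A\cdot\psi-A\wedge\partial^*\psi=-A\cdot\psi\in C_{\rm hor}.$$

Thus $\square\kappa_\ell=\partial^*\partial\kappa_\ell\in C_{\rm hor}$. By (F3), $\square$ is diagonalizable and preserves $C_{\rm hor}$. Hence $\kappa_\ell$ is congruent modulo $C_{\rm hor}$ to its component in $\ker\square$. Finally, $\kappa_\ell(\mathfrak p,\mathfrak p)\subset\mathfrak p$ by (F1), because $\mathfrak p$ is graded. ∎

## 3. Reduction to the flat model

### The Jacobi equation

Let $u(t)$ be the integral curve of $\hat X$ with $u(0)=u$. Consider the linear equation
$$\xi'=-[X,\xi]+\bar\kappa_{u(t)}(X,\operatorname{pr}\xi). \tag{2}$$
Define a linear map on its initial values by
$$J^r_u:\mathfrak g\to(\mathfrak g/U)^{r+1},\qquad \xi(0)\mapsto\big(\xi^{(j)}(0)\bmod U\big)_{0\le j\le r}.$$
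The entries of $J^r_u$ are universal polynomials in the derivatives $(\hat X^j\bar\kappa)(u)$, $j<r$. Let $J^r_0$ be the map obtained when these all vanish. Its components are $(-\operatorname{ad}_X)^j\xi\bmod U$. For $r\ge2$ it has kernel $\mathfrak s$ and rank $d$.

**Lemma 3.** $\nu_r(u)=\operatorname{rank}J^r_u$.

*Proof.* Let $u(s,t)$ be a variation of $u(t)$ through integral curves of $\hat X$, and put $\xi(t)=\omega(\partial_su)|_{s=0}$. Evaluating $d\omega$ on $\partial_tu$ and $\partial_su$ gives
$$\xi'=-[X,\xi]+\kappa_{u(t)}(X,\xi). \tag{3}$$
The initial value $\xi(0)$ is arbitrary.

Choose coordinates $(x,y)\in\mathbb R\times\mathbb R^{\dim N-1}$ on $N$ with $c_u(t)=(t,0)$. Write the projected variation as $(x(s,t),y(s,t))$. In the associated jet coordinates, the derivative of $j^r(u(s,0))$ at $s=0$ is
$$\big(\partial_sx,\ \partial_sy,\ \partial_t\partial_sy,\ \dots,\ \partial_t^r\partial_sy\big)(0,0).$$
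The normal variation $\partial_sy(0,t)$ corresponds to $\xi(t)\bmod U$ under an isomorphism depending smoothly on $t$. So all components after the first vanish exactly when
$$\xi(t)\in U+O(t^{r+1}). \tag{4}$$
Let $K$ be the space of initial values of solutions of (3) satisfying (4). The solution $\xi\equiv X$ satisfies (4) and has $\partial_sx\neq0$. Hence $\nu_r(u)=\operatorname{codim}K$.

If $\xi$ satisfies (4), then $\xi-\operatorname{pr}\xi\in\mathbb RX+O(t^{r+1})$. Since $\kappa(X,X)=0$, the right sides of (2) and (3) then differ by $O(t^{r+1})$. So if a solution of either equation satisfies (4), the solution of the other with the same initial value does too. Thus $K=\ker J^r_u$. ∎

### Rescaling

Let $Q_{\mathbb C}$ be the connected subgroup with Lie algebra $\mathfrak q_{\mathbb C}$ in the adjoint group of $\mathfrak g_{\mathbb C}$. The identity component $Q^\circ$ of $Q$ maps into it by $\operatorname{Ad}$. Let $\Omega=\exp((\mathfrak g_-)_{\mathbb C})\,Q_{\mathbb C}$ be the open cell. For $\phi\in W_{\mathbb C}$, define
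$$\tilde\phi:\Omega\to W_{\mathbb C},\qquad \tilde\phi(gb)=b^{-1}\cdot\phi\qquad(g\in\exp((\mathfrak g_-)_{\mathbb C}),\ b\in Q_{\mathbb C}).$$
Elements of $\mathfrak g_{\mathbb C}$ act on holomorphic functions on $\Omega$ as left-invariant vector fields.

For $\varepsilon>0$ put $z_\varepsilon=\exp(-(\log\varepsilon)Z)\in Q^\circ$. It acts in degree $i$ by $\varepsilon^{-i}$.

**Lemma 4.** Suppose that $\bar\kappa$ takes values in $W_{\ge\ell}$ near $u$, and put $\phi=\bar\kappa_\ell(u)$. Then for $q\in Q^\circ$ and $j\ge0$, as $\varepsilon\to0$,
$$(\hat X^j\bar\kappa)(uz_\varepsilon q)=\varepsilon^\ell(X^j\tilde\phi)(q)+O(\varepsilon^{\ell+1}).$$

*Proof.* Let $A_1,\dots,A_j\in\mathfrak g$ be homogeneous, with total degree $D$. We claim that
$$(A_1\cdots A_j\tilde\phi)(1)\in W_{\ell+D},\qquad (\hat A_1\cdots\hat A_j\bar\kappa)(u)\equiv(A_1\cdots A_j\tilde\phi)(1)\mod W_{>\ell+D}. \tag{5}$$

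We have $[\hat A,\hat A']=\widehat{[A,A']}$ whenever $A\in\mathfrak q$. Using only these relations, move all factors in $\mathfrak q$ to the right. The same rewriting is valid on $\Omega$ and preserves total degree. So we may assume that $A_1,\dots,A_i\in\mathfrak g_-$ and $A_{i+1},\dots,A_j\in\mathfrak q$. Let $D'$ be the total degree of the latter factors.

By equivariance, the factors in $\mathfrak q$ act on both $\bar\kappa$ and $\tilde\phi$ through the same constant endomorphism of $W$, of degree $D'$. This proves (5) if $i=0$.

If $i>0$, then $D'>D$. The derivative of $\bar\kappa$ lies in $W_{\ge\ell+D'}$. The derivative of $\tilde\phi$ at $1$ vanishes, because $\tilde\phi$ is constant on $\exp\mathfrak g_-$. So (5) holds in this case too.

Equivariance also gives, for $b\in Q$,
$$(\hat A_1\cdots\hat A_j\bar\kappa)(ub)=b^{-1}\cdot\big(\widehat{b\cdot A_1}\cdots\widehat{b\cdot A_j}\,\bar\kappa\big)(u), \tag{6}$$
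and likewise for $\tilde\phi$. Taking $b=z_\varepsilon$ and using (5), we get
$$(\hat A_1\cdots\hat A_j\bar\kappa)(uz_\varepsilon)=\varepsilon^\ell(A_1\cdots A_j\tilde\phi)(1)+O(\varepsilon^{\ell+1}).$$
By multilinearity this holds for arbitrary $A_i$. Now apply (6) at $uz_\varepsilon$ with $b=q$. ∎

Given $\phi\in W_{\mathbb C}$, $q\in Q_{\mathbb C}$ and $\xi\in\mathfrak s_{\mathbb C}$, define for small $t$
$$f_\xi(t)=\tilde\phi(q\exp tX)\big(X,\operatorname{pr}e^{-t\operatorname{ad}_X}\xi\big).$$
For $Y\in(\mathfrak p_+\cap X^\perp)_{\mathbb C}$ and $h\geq 1$ with $\operatorname{ad}_X^hY=0$, put
$$\Psi^h_{Y,\xi}(t)=\sum_{i=0}^{h-1}\Big(\frac d{dt}\Big)^{h-1-i}B\big(f_\xi(t),\operatorname{ad}_X^iY\big).$$

**Proposition 5.** Let $r\ge2$. Suppose that $\nu_r\le d+m$ on an open set $\mathcal U$ on which $\bar\kappa\not\equiv0$. Then there is a nonzero $\phi\in\mathcal H$ with the following property. For all $q\in Q_{\mathbb C}$ and all $Y,h$ as above with $h\le r$, the linear map
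$$\mathfrak s_{\mathbb C}\ni\xi\longmapsto\text{the }(r-h)\text{-jet of }\Psi^h_{Y,\xi}\text{ at }t=0 \tag{7}$$
has rank at most $m$.

*Proof.* Take $\ell$ as in Lemma 2, and $u\in\mathcal U$ with $\phi=\bar\kappa_\ell(u)\ne0$. Then $\phi\in\mathcal H$.

By (6), $J^r_{ub}$ is real analytic in $b\in Q^\circ$. Its minors of size $d+m+1$ vanish near $b=1$, and hence on all of $Q^\circ$.

Fix $q\in Q^\circ$. By Lemma 4, and because $2\ell\ge\ell+1$,
$$J^r_{uz_\varepsilon q}=J^r_0+\varepsilon^\ell T+O(\varepsilon^{\ell+1}).$$
Here $T\xi=(\eta^{(j)}(0)\bmod U)_{j\le r}$, where $\eta$ solves the linearization of (2):
$$\eta'=-[X,\eta]+f_\xi,\qquad\eta(0)=0,$$
with $f_\xi$ given by the same formula for every $\xi\in\mathfrak g$.

Multiply $J^r_{uz_\varepsilon q}$ by $\varepsilon^{-\ell}$ on $\mathfrak s$, leave it unchanged on a complement, and let $\varepsilon\to0$. Rank cannot increase in the limit, so
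$$\dim\big(\operatorname{im}J^r_0+T\mathfrak s\big)\le d+m .$$

Let $Y$ be real. Since $Y\perp U$, the map $R(v_0,\dots,v_r)=(B(v_j,Y))_{h\le j\le r}$ is defined on $(\mathfrak g/U)^{r+1}$. It annihilates the $d$-dimensional space $\operatorname{im}J^r_0$, because $\operatorname{ad}_X^hY=0$. Hence $RT|_{\mathfrak s}$ has rank at most $m$.

For every $A\in\mathfrak g$,
$$\tfrac d{dt}B(\eta,A)=B(\eta,[X,A])+B(f_\xi,A).$$
Iterating gives $(d/dt)^hB(\eta,Y)=\Psi^h_{Y,\xi}$. So $RT|_{\mathfrak s}$ is the map (7).

This proves the claim for real $q$ and $Y$. The minors of (7) are polynomial in $Y$ and holomorphic on the connected group $Q_{\mathbb C}$. The complex case therefore follows from the identity theorem. ∎

## 4. Proof of Theorem A

The curve $c_{uz_\varepsilon}$ is a reparametrization of $c_u$, so $\nu_r(uz_\varepsilon)=\nu_r(u)$. Lemma 4 with $\ell=1$ gives $J^r_{uz_\varepsilon}\to J^r_0$. By Lemma 3, $\nu_r(u)\ge d$ for $r\ge2$.

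If $\bar\kappa=0$ over $O$, then $J^r_u=J^r_0$ there. So condition 2 implies condition 3, which implies condition 1.

It remains to derive a contradiction from the assumptions that $\nu_3=d$ and $\bar\kappa\not\equiv0$ on $\mathcal U$. In the four steps below everything is complexified and we omit the subscript $\mathbb C$. Let $G_0\subset Q$ be the connected subgroup with Lie algebra $\mathfrak g_0$.

### Step 1. A linear differential identity

If $\xi\in\mathfrak p\cap\mathfrak g_-$, then $[X,\xi]=0$, so $\xi\in\mathfrak s$. For $A\in\mathfrak g$ define a function on $\Omega$ by
$$F_A(g)=B\big(\tilde\phi(g)(X,\xi),A\big).$$
Apply Proposition 5 with $r=h=3$ and $m=0$. It gives a nonzero $\phi\in\mathcal H$ such that
$$X^2F_Y+XF_{[X,Y]}+F_{[X,[X,Y]]}=0\qquad\text{for all }\xi\in\mathfrak p\cap\mathfrak g_-,\ Y\in\mathfrak p_+\cap X^\perp. \tag{8}$$
This holds on $Q$, and hence on $\Omega$ by left invariance under $\exp\mathfrak g_-$.

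### Step 2. Passing to lowest weight vectors

Let $\mathcal Z$ be the set of all pairs $(\phi,X)\in\mathcal H\times(\mathfrak g_{-k}\setminus\{0\})$ satisfying (8). It is closed, because the hyperplane $\mathfrak p_+\cap X^\perp$ depends continuously on $X\ne0$.

The set $\mathcal Z$ is invariant under $G_0$ acting on either factor separately. For the first factor, use $\widetilde{a\cdot\phi}(g)=\tilde\phi(a^{-1}g)$ for $a\in G_0$. For the second, equation (8) for $(X,\xi,Y)$ at $ga$ is equation (8) for $(a\cdot X,a\cdot\xi,a\cdot Y)$ at $g$.

Our original $X$ is real, so it has a nonzero component in each simple ideal. The grading elements of the ideals rescale these components independently. In each ideal, the part of degree $-k$ is an irreducible $G_0$-module whose lowest weight is the lowest root. By Borel's fixed point theorem, the closure of $G_0\cdot X$ therefore contains the lowest root vectors of every simple ideal.

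Consequently, the $\phi\in\mathcal H$ that satisfy (8) for all these lowest root vectors form a nonzero $G_0$-submodule. It contains a lowest weight vector. By Lemma 1 we may assume that (8) holds with
$$\phi=e_\alpha\wedge e_\gamma\otimes e_{-\mu},\qquad X=e_{-\theta},\qquad\xi=e_{-\alpha}.$$
Here $\alpha\in\Sigma_Q\setminus\Sigma_P$, $\beta\in\Sigma_P$, and $\theta$ is the highest root of the ideal containing $\beta$.

Since $e_\gamma\in\mathfrak p_+$ is orthogonal to $\mathfrak p$, for $b\in Q$ we have
$$F_A(b)=-B(e_\alpha,b\cdot\xi)\,B(e_\gamma,b\cdot X)\,B(e_{-\mu},b\cdot A). \tag{9}$$
The first factor is nonzero at $b=1$. The second is not identically zero, because $Q\cdot X$ spans the ideal containing $e_\gamma$.

Let $\mathfrak m(A)$ be the $\mathfrak q$-submodule of $\mathfrak g$ generated by $A$. Since $Q$ is connected and $\mathfrak m(A)$ is spanned by weight vectors,
$$F_A\not\equiv0\iff e_\mu\in\mathfrak m(A). \tag{10}$$

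### Step 3. Lowering the order

Let $Y=e_\delta$, where $\delta\ne\theta$ is a root of $\mathfrak p_+$. Then $Y\perp X$, and $y:=\langle\delta,\theta^\vee\rangle$ is $0$ or $1$. We claim that
$$\Phi:=XF_Y+F_{[X,Y]}=0,\qquad\text{and}\qquad F_Y=0\ \text{ if }y=0. \tag{11}$$

Choose a root vector $E$ for $\theta$ with $[E,X]=H=\theta^\vee$. The eigenvalues of $\operatorname{ad}H$ are at least $-2$, so $\operatorname{ad}_X^2Y=0$. Thus (8) says that $X\Phi=0$.

For $S\in\mathfrak q$, equivariance gives
$$SF_A=B\big(\tilde\phi([S,X],\xi)+\tilde\phi(X,[S,\xi]),A\big)+F_{[S,A]}.$$
Since $E\in\mathfrak g_k$, both $[E,X]$ and $[E,\xi]$ lie in $\mathfrak q$. So $EF_A=F_{[E,A]}$, and in particular $EF_Y=0$.

Put $a=\langle\alpha,\theta^\vee\rangle\ge0$. Then $HF_Y=(y-2-a)F_Y$, and
$$H\Phi=-w\Phi,\qquad w=4+a-y\ge3,$$
$$E\Phi=HF_Y+F_{[H,Y]}=(2y-2-a)F_Y.$$
Hence $E^2\Phi=0$. On the other hand, the $\mathfrak{sl}_2$ relations together with $X\Phi=0$ give $X^2E^2\Phi=2w(w-1)\Phi$. So $\Phi=0$. The formula for $E\Phi$ then gives the second part of (11).

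### Step 4. The contradiction

Recall that $\mu=s_\alpha s_\beta\lambda$. Also $\beta\neq\theta$, since the ideals have rank at least two.

**Case 1: $\lambda\ne\theta$ or $\langle\beta,\theta^\vee\rangle=0$.** Then $\mu=s_\alpha\lambda$. If $\lambda=\theta$, let $\delta=\beta$. Otherwise let $\delta$ be any element of $\Sigma_P$ in the ideal of $\lambda$. In both cases $\langle\delta,\theta^\vee\rangle=0$, so $F_{e_\delta}=0$ by (11).

Since $\delta\ne\alpha$, the coefficient of $\delta$ in $\mu$ equals its coefficient in $\lambda$, which is positive. So $e_\mu$ lies in the nilradical of the maximal parabolic subalgebra defined by $\delta$. That nilradical is generated by $e_\delta$ as a module over the Borel subalgebra. Hence $e_\mu\in\mathfrak m(e_\delta)$, contradicting (10).

In the remaining cases $\lambda=\theta$ and $\langle\beta,\theta^\vee\rangle=1$. Put
$$c=\langle\theta,\beta^\vee\rangle\ge1,\qquad \rho=s_\beta\theta=\theta-c\beta.$$
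Then $\rho$ is a positive root and $\mu=s_\alpha\rho$. Expand $\theta=\sum n_\sigma\sigma$ in simple roots. All terms in
$$2=\sum_\sigma n_\sigma\langle\sigma,\theta^\vee\rangle \tag{12}$$
are nonnegative, so $n_\beta\le2$. The coefficient of $\beta$ in both $\rho$ and $\mu$ is $n_\beta-c\ge0$. This leaves two cases.

**Case 2: $n_\beta=c$.** Take $Y=e_\beta$. All roots occurring in $\mathfrak m(Y)$ have positive $\beta$-coefficient, so $F_Y=0$ by (10). By (11), $F_{[X,Y]}=0$.

The module $\mathfrak m([X,Y])$ contains $\operatorname{ad}_Y^cX$, a nonzero multiple of $e_{-\rho}$. Moreover,
$$\langle\rho,\alpha^\vee\rangle=\langle\theta,\alpha^\vee\rangle-c\langle\beta,\alpha^\vee\rangle\ge0.$$
Applying $\operatorname{ad}e_\alpha$ this many times shows that the module contains $e_{-\mu}$.

If $\mu$ is positive, applying $(\operatorname{ad}e_\mu)^2$ gives $e_\mu$. If $\mu$ is negative, then $\rho=\alpha$ and $e_\mu=e_{-\rho}$. Either way $e_\mu\in\mathfrak m([X,Y])$, contradicting (10).

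**Case 3: $n_\beta=2$ and $c=1$.** By (12), $\alpha\perp\theta$, so $\mu=\theta-\gamma$. Since $c=\langle\beta,\theta^\vee\rangle=1$, the positive roots $\gamma,\mu,\theta$ have equal length. They are the positive roots of a subsystem of type $A_2$.

Take $Y=e_\gamma$ and $b=\exp e_\mu\in Q$. Then $b\cdot X=X+[e_\mu,X]$, where $[e_\mu,X]$ is a nonzero multiple of $e_{-\gamma}$. In particular $b\cdot X\in\mathfrak g_-$. So $\tilde\phi$ is constant along $b\exp(tX)=\exp(t\,b\cdot X)\,b$, and $(XF_Y)(b)=0$.

However, for $A=[X,Y]$ all three factors of (9) are nonzero at $b$:

* The first equals $B(e_\alpha,e_{-\alpha})$.
* The second equals $B(e_\gamma,[e_\mu,X])$.
* For the third, $A$ is a nonzero multiple of $e_{-\mu}$, and $b\cdot e_{-\mu}$ has the nonzero $e_\mu$-component $\frac12(\operatorname{ad}e_\mu)^2e_{-\mu}$.

Hence $\Phi(b)\ne0$, contradicting (11). This proves Theorem A. ∎

**Remark.** The hypothesis $X\in\mathfrak g_{-k}$ cannot be weakened to $X\in\mathfrak p_-$. In a path geometry the lifted paths are themselves distinguished curves generated by an element of $\mathfrak p_-$. They project to a $2n$-parameter family whether or not the geometry is projective.

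### Proof of Corollary B

In the projective case $\mathfrak s$ is the stabilizer of a projective line, so $d=2n$. In the contact case $X$ spans $\mathfrak p_{-2}$ in the contact grading $\mathfrak g=\bigoplus\mathfrak p_i$, and $\mathfrak s=\mathfrak p_{-2}\oplus\mathfrak p_0\oplus\mathfrak p_2$. In both cases
$$d=2(\dim N-1)=\dim\mathbb PTN-1.$$

Suppose that $j^3$ is constant on the fibres of $j^1|_{\mathcal U}$. On the dense open subset where $j^1$ has locally constant rank, $\ker dj^1\subset\ker dj^3$. So $\nu_3\le\nu_1\le d$ there. By semicontinuity $\nu_3\le d$ on $\mathcal U$, and Theorem A applies.

Conversely, on a correspondence space the projected chains are the distinguished curves of type $X$ of the geometry on $N$. These are the projective geodesics, or the chains of the parabolic contact geometry. In both cases they form a path geometry on an open set of directions [CS, §5.3]. For a projective path geometry, the geodesics are the given paths. ∎

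## 5. Proof of Theorem C

Take $G=\mathrm{SL}(n+2,\mathbb R)$. Use the basis $e_0,\dots,e_{n+1}$, the dual basis $e^j$, and matrix units $E_{jl}$. The group $P$ stabilizes $\mathbb Re_0$. The group $Q$ also stabilizes

* $\operatorname{span}(e_0,e_1)$ in the path case, where we set $i=1$;
* $\operatorname{span}(e_0,\dots,e_n)$ in the Lagrangian contact case, where we set $i=n$.

All nonzero elements of $\mathfrak g_{-2}$ are conjugate under the Levi subgroup up to scale, so they give the same chains. Take $X=E_{n+1,0}$. Then $\mathfrak s$ is the stabilizer of $L=\operatorname{span}(e_0,e_{n+1})$.

Lemma 1 leaves a single lowest weight vector $\phi_0=e_\alpha\wedge e_\gamma\otimes e_{-\mu}$. It has $e_\beta=E_{01}$ and $e_\alpha=E_{i,i+1}$, and it belongs to Case 2 of Section 4.

Suppose that, for small $t$,
$$q\exp(tX)=g(t)b(t),\qquad g(t)\text{ lower unitriangular},\quad g(0)=1,\quad b(t)\in Q. \tag{13}$$
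For $\xi\in\mathfrak s$ put $\zeta(t)=\operatorname{pr}e^{-t\operatorname{ad}_X}\xi$. This differs from $e^{-t\operatorname{ad}_X}\xi$ by a multiple of $X$. Define
$$a_\xi(t)=e^{i+1}\big(b(t)\zeta(t)b(t)^{-1}e_i\big).$$
Up to a constant, $a_\xi=B(e_\alpha,b\cdot\zeta)$. As in (9), up to a nonzero constant,
$$(b^{-1}\cdot\phi_0)(X,\zeta)=a_\xi\,B(e_\gamma,b\cdot X)\;b^{-1}\cdot e_{-\mu}. \tag{14}$$

The following lemma holds over $\mathbb R$ and over $\mathbb C$. "Generic" refers to a nonempty Zariski open subset of $Q_{\mathbb C}$.

**Lemma 6.** The space of functions $\{a_\xi:\xi\in\mathfrak s\}$ has dimension at most $2$ in the path case and at most $3$ in the Lagrangian contact case. For generic $q$, their 1-jets at $0$ span a space of dimension $2$. In the Lagrangian contact case with $n\ge2$ and generic $q$, their 2-jets span a space of dimension $3$.

*Proof.* First let $\xi=e_0\otimes\sigma+e_{n+1}\otimes\tau$, where $\sigma$ and $\tau$ are covectors annihilating $L$. Then $\zeta=e_0\otimes\sigma+e_{n+1}\otimes(\tau-t\sigma)$. So
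$$a_\xi(t)=e^{i+1}(b(t)e_{n+1})\cdot(\tau-t\sigma)(v(t)),\qquad v(t)=b(t)^{-1}e_i\bmod L. \tag{15}$$
For generic $q$ we have $e^{i+1}(qe_{n+1})\ne0$ and $v(0)\ne0$. The value and the first two derivatives of $(\tau-t\sigma)(v(t))$ at $0$ are
$$\tau(v),\qquad\tau(v')-\sigma(v),\qquad\tau(v'')-2\sigma(v').$$
The first two are independent functionals of $(\sigma,\tau)$. All three are independent if $v(0)$ and $v'(0)$ are independent.

*Lagrangian contact case.* Write $g(t)e_n=e_n+c(t)e_{n+1}$. The vector $b^{-1}e_n=e^{-tX}q^{-1}ge_n$ is annihilated by $e^{n+1}$. Therefore
$$c(t)=\frac{t\,e^0(q^{-1}e_n)}{(e^{n+1}-te^0)(q^{-1}e_{n+1})},\qquad v(t)=q^{-1}\big(e_n+c(t)e_{n+1}\big)\bmod L .$$
For generic $q$ we have $c'(0)\ne0$ and $e^1(qe_{n+1})\ne0$. If $n\ge2$, the latter condition gives $qL\cap\operatorname{span}(e_n,e_{n+1})=0$. So $v(0)$ and $v'(0)$ are independent.

Clearing the denominator of $c$ shows that each function (15) is one fixed function times a polynomial in $t$ of degree at most two.

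A complement in $\mathfrak s$ to the elements considered so far consists of those preserving both $L$ and $\operatorname{span}(e_1,\dots,e_n)$. For these $\zeta\in\mathfrak q$, so $a_\xi=0$. The dimension is thus at most $3$.

*Path case.* Let $\xi\in\mathfrak s$ be arbitrary. Write $b^{-1}e_1\equiv\chi(t)e_1$ modulo $e_0$. Both $\zeta$ and $b$ preserve the line of $e_0$, and $\zeta e_1=e^{-tX}\xi e_1$. Hence
$$a_\xi(t)=\chi(t)\,e^2\big(be^{-tX}\xi e_1\big)=\chi(t)\,\big(e^2\circ g(t)^{-1}\big)(q\xi e_1).$$
The covector $e^2\circ g(t)^{-1}$ lies in $\operatorname{span}(e^0,e^1,e^2)$. It annihilates the fixed nonzero vector $qe_1\in\operatorname{span}(e_0,e_1)$, because $g^{-1}qe_1=be_1$. So it stays in a fixed two-dimensional space, and the dimension is at most $2$. ∎

### The lower bounds

Put $(r,m)=(3,1)$ in the path case and $(r,m)=(4,2)$ in the Lagrangian contact case with $n\geq2$. The set where $\nu_r>2n+m$ is open. Suppose it is not dense in $\mathcal G|_{M'}$. Then Proposition 5 applies. We use it with $Y=E_{01}$ and $h=2$.

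Consider the $\phi\in\mathcal H_{\mathbb C}$ for which (7) has rank at most $m$ for all $q\in Q_{\mathbb C}$. They form a nonzero Zariski closed cone. The cone is $G_0$-invariant, since replacing $\phi$ by $a\cdot\phi$ amounts to replacing $q$ by $a^{-1}q$. By Borel's fixed point theorem it contains $\phi_0$.

Take $\phi=\phi_0$, and let (13) be the factorization in the open cell $\Omega$. Then $f_\xi$ is given by (14).

The root computations of Case 2 show that $e_\mu\notin\mathfrak m(Y)$ and $e_\mu\in\mathfrak m([X,Y])$. The first fact gives $B(f_\xi,Y)=0$. So, up to a nonzero constant,
$$\Psi^2_{Y,\xi}=a_\xi\;B(e_\gamma,b\cdot X)\,B(e_{-\mu},b\cdot[X,Y]).$$
The last two factors do not depend on $\xi$, and they are nonzero at $t=0$ for generic $q$. By Lemma 6, the map (7) has rank $m+1$ for generic $q$. This is a contradiction.

### Sharpness

For $n=1$ the chains themselves depend on $4=2n+2$ parameters, so any example with $M'=M$ will do.

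For $n\ge2$ we use the deformation of a Lie bracket by a Kostant vector, an idea of Kruglikov and The [KT]. In the path and Lagrangian contact cases respectively,
$$\phi_0=E_{12}\wedge E_{02}\otimes E_{n+1,2},\qquad \phi_0=E_{n,n+1}\wedge E_{01}\otimes E_{n,1}.$$
Regard these as elements of $C$. They have degrees $3$ and $2$, and take values in $\mathfrak q$.

Let $\mathfrak n$ be the algebra of strictly lower triangular matrices. The restriction of $\phi_0$ to $\Lambda^2\mathfrak n$ takes values in $\mathfrak n$. It is a cocycle, by (F3) for the Borel subalgebra. Also $\phi_0(e_{-\mu},\cdot)=0$. These two facts say that the linear and quadratic terms of the Jacobi identity for $[\,\cdot,\cdot\,]-\phi_0$ vanish. So this is a Lie bracket on the vector space $\mathfrak n$.

Let $\vartheta$ be the Maurer–Cartan form of a Lie group with this Lie algebra, regarded as a $\mathfrak g$-valued form. Its curvature with respect to the bracket of $\mathfrak g$ is $\phi_0(\vartheta,\vartheta)$. Restrict $\vartheta$ to a small submanifold $M$ through the identity with tangent space $\mathfrak g_-$ there. Then
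$$\omega=\operatorname{Ad}(b^{-1})\vartheta+b^{-1}db$$
is a Cartan connection on $M\times Q$ with $\kappa(x,b)=b^{-1}\cdot\phi_0$. It is regular, normal and torsion-free. So $V$ is integrable, and $M'=M$.

Let $(x(t),b(t))$ be an integral curve of $\hat X$ starting at $u$, with $b(0)=q$. Put $g(t)=q\exp(tX)b(t)^{-1}$. Then
$$g^{-1}g'=bXb^{-1}-b'b^{-1}=\vartheta(x')\in\mathfrak n,$$
so (13) holds.

If $\xi\in\mathfrak s$ and $a_\xi\equiv0$, then (14) shows that $e^{-t\operatorname{ad}_X}\xi$ solves (2). This solution stays in $U$, so $\xi\in\ker J^r_u$ for every $r$. By Lemma 6, such $\xi$ form a subspace of $\mathfrak s$ of codimension at most $2$, respectively $3$. Lemma 3 now gives $\nu_r\le2n+2$, respectively $\nu_r\le2n+3$, everywhere and for all $r$. ∎
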